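\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand\thetable{\Roman{table}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\geh}{\hat{\mathfrak g}_n}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}

\title{A Short Proof of the Factorization\\ of Combinatorial $R$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The soliton cellular automata attached to the non-exceptional quantum affine
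algebras evolve by the combinatorial $R$ matrix
$B_M\ot B\xrightarrow{\sim}B\ot B_M$, where $B=B_{l_1}\ot\cdots\ot B_{l_N}$
is a product of symmetric tensor crystals.
Hatayama, Kuniba and Takagi showed that in an asymptotic domain this map
factorizes into Weyl group operators.
We give a short proof which treats all types and all $N$ together.
In suitable coordinates on $B_M$ each Weyl group operator uses a single
coordinate, and the theorem follows because resetting one coordinate commutes
with the operators that use the others.
The proof also replaces the asymptotic domain by a larger, explicit one.
\end{abstract}

\section{Introduction}\label{sec:intro}

The box-ball system \cite{TS} is a cellular automaton on a row of boxes,
each empty ($1$) or occupied ($2$). In one time step the balls jump, from left
to right, each into the first vacancy on its right. Blocks of balls
behave as solitons:
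\[
\begin{array}{c}
\cdots 12221112111111111\cdots\\
\cdots 11112221211111111\cdots\\
\cdots 11111112122211111\cdots\\
\cdots 11111111211122211\cdots
\end{array}
\]
The same evolution is produced by a carrier of large capacity $M$ that passes
along the row and meets each box through a combinatorial $R$ matrix
\cite{FOY,HHIKTT}. In this form the system makes sense \cite{HKT1} for each
non-exceptional affine Lie algebra $\geh$. A box of capacity $l$ becomes the
$U'_q(\geh)$ crystal $B_l$, a row of boxes becomes
$B=B_{l_1}\ot\cdots\ot B_{l_N}$, and the passage of the carrier is the
isomorphism $R:B_M\ot B\xrightarrow{\sim}B\ot B_M$.

Hatayama, Kuniba and Takagi \cite[Theorem 2]{HKT} found the counterpart of the
jumping rule in this generality. If $M$ is large and the letter $a_k$
strongly dominates the weight of the carrier, then
\[
R=(\sigma_B\ot\sigma)\,P\,S_{i_{k+d}}\cdots S_{i_{k+2}}S_{i_{k+1}} .
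\]
Here the $S_i$ are Weyl group operators, $P$ exchanges the two factors,
$\sigma$ and $\sigma_B$ come from a diagram automorphism, and $d,i_k,a_k$ are
recalled in Section \ref{sec:crystals}.
Their proof determines the $B_M$ and $B$ components of $R$ by separate
arguments. The second is carried out for $N=1$ and then extended through a
two-dimensional array of vertices. Both rest on a map $t:B_l\to\Z^d$, tabulated
type by type, and on a lemma about $d$ successive powers of Kashiwara operators
which is left to direct calculation \cite[Lemmas 5 and 8]{HKT}.
The formula was later translated into a motion of particles and antiparticles
\cite{HKT3,KTT}. For $A^{(1)}_n$ and $D^{(1)}_n$, Takagi \cite{Ta} rederived
that motion as a limit of the piecewise linear formulas for $R$
\cite{HHIKTT,KOTY}.

In this note we prove the theorem from the defining rules of $B_l$.
We show that the right side of the formula commutes with one maximal raising
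operator $\et_i^{\max}$, and that repeated raising sends all elements to the
same one. Both facts come from Lemma \ref{lem:coord}, which concerns a single
$i$-string and is checked in a few lines. The commutation is then the identity
(\ref{eq:key}). The two components of $R$ are not separated, and the case
$N=1$ plays no special role. Nor is any limit needed: the formula holds as soon
as the $a_k$ component of the total weight is a largest one and is at least
$l_1+\cdots+l_N$ (Theorem \ref{th:main}).

Several ingredients come from \cite{HKT}, although no result of that paper is
assumed. Our coordinates extend its map $t$ from the letter $a_0$ to all
letters, and Lemma \ref{lem:coord} is a one-step form of its Lemma 8.
The map $K_\ga$ below is the vertex of its Definition 11. The relation
(\ref{eq:SP}), the reduction to $k=0$ and the use of $\et_i^{\max}$ also appear
there. Lemma \ref{lem:contract} is a form of the Demazure property of $B_l$
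\cite{KMOTU}, and determining $R$ by raising to a distinguished element is a
standard method; see for example \cite{FSS}.

\section{Crystals}\label{sec:crystals}

Let $\geh$ be one of $A^{(1)}_n$ $(n\ge1)$; $A^{(2)}_{2n}$, $C^{(1)}_n$,
$D^{(2)}_{n+1}$ $(n\ge2)$; $A^{(2)}_{2n-1}$, $B^{(1)}_n$ $(n\ge3)$;
$D^{(1)}_n$ $(n\ge4)$. The elements of $I=\{0,\dots,n\}$ are called colors.
The definition of $B_l$ \cite{KKM,HKKOT} is reproduced in Appendix
\ref{app}. By a crystal we mean a finite tensor product of $B_l$'s.
Put $(z)_+=\max(z,0)$ and $\et_i^{\max}b=\et_i^{\,\veps_i(b)}b$.
On tensor products $\vphi_i-\veps_i$ is additive, $\vphi_i$ is subadditive, and
\begin{align}
\et_i^{\,\nu}(b\ot b')&=\et_i^{\,\nu-p}b\ot\et_i^{\,p}b',\qquad
p=\min\bigl(\nu,(\veps_i(b')-\vphi_i(b))_+\bigr),\label{eq:tensor}\\
\et_i^{\max}(b\ot b')&=\et_i^{\max}b\ot
\et_i^{\,(\veps_i(b')-\vphi_i(b))_+}b'.\label{eq:max}
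\end{align}
The Weyl group operator $S_i$ is the involution reversing every $i$-string.
Thus $S_ib=\et_i^{\,\nu}b$ if $\nu=\veps_i(b)-\vphi_i(b)\ge0$.
The $S_i$ satisfy the Coxeter relations \cite{K}.
The transposition $P(b\ot b')=b'\ot b$ satisfies
\begin{equation}\label{eq:SP}
S_iP=PS_i .
\end{equation}
Indeed, put $z=\veps_i(b')-\vphi_i(b)$ and $z'=\veps_i(b)-\vphi_i(b')$.
As $S_i^2=1$, we may assume $\nu=z+z'\ge0$. Then
$\min(\nu,(z)_+)+\min(\nu,(z')_+)=\nu$, and (\ref{eq:tensor}) gives
(\ref{eq:SP}).

\begin{table}[ht]
\caption{The data for each algebra. The pair $0,1$ in the rows with a fork may
also be taken in the order $1,0$.}\label{tab}
\begin{center}\small
\begin{tabular}{l|c|c|c|c|c}
$\geh$ & end $0$ & end $n$ & $\sigma$ & $d$ & $i_d,\dots,i_1$\\ \hline
$A^{(1)}_n$ & & & rotation & $n$ & $1,2,\dots,n$\\
$C^{(1)}_n$ & $\kappa_0=1$ & $\kappa_n=1$ & id & $2n$
 & $n{-}1,\dots,1,0,1,\dots,n$\\
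$A^{(2)}_{2n}$ & $\kappa_0=2$ & $\kappa_n=1$ & id & $2n$
 & $n{-}1,\dots,1,0,1,\dots,n$\\
$D^{(2)}_{n+1}$ & $\kappa_0=2$ & $\kappa_n=2$ & id & $2n$
 & $n{-}1,\dots,1,0,1,\dots,n$\\
$A^{(2)}_{2n-1}$ & fork & $\kappa_n=1$ & $\omega_0$ & $2n{-}1$
 & $n{-}1,\dots,2,0,1,2,\dots,n$\\
$B^{(1)}_n$ & fork & $\kappa_n=2$ & $\omega_0$ & $2n{-}1$
 & $n{-}1,\dots,2,0,1,2,\dots,n$\\
$D^{(1)}_n$ & fork & fork & $\omega_n\omega_0$ & $2n{-}2$
 & $n,n{-}2,\dots,2,0,1,2,\dots,n{-}2,n$
\end{tabular}
\end{center}
\end{table}

For $\geh\ne A^{(1)}_n$ the Dynkin diagram has two ends, $0$ and $n$. Each is
either a fork or carries a number $\kappa_0$ or $\kappa_n$, as in Table
\ref{tab}. We use the following \emph{automorphisms} of $B_l$.
For $A^{(1)}_n$, the rotation
$\sigma(x_1,\dots,x_{n+1})=(x_2,\dots,x_{n+1},x_1)$ sends the color $i$ to
$i-1$ modulo $n+1$. At a fork, $\omega_0:x_1\leftrightarrow\ol x_1$ exchanges
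the colors $0,1$, and $\omega_n:x_n\leftrightarrow\ol x_n$ exchanges the colors
$n-1,n$. An automorphism $\omega$ acts on every factor of a tensor product, and
$\omega\et_i=\et_{\omega(i)}\omega$. The action of $\sigma$ on a crystal $B$ is
also written $\sigma_B$.

We arrange the \emph{letters} in a cycle:
\begin{align*}
&n+1\xrightarrow{\,n\,}n\xrightarrow{n-1}\cdots\xrightarrow{\,1\,}1
 \xrightarrow{\,\sigma\,}n+1 &&(\geh=A^{(1)}_n),\\
&\ol n\xrightarrow{\,n\,}n\xrightarrow{n-1}\cdots\xrightarrow{\,1\,}1
 \xrightarrow{\,0\,}\ol1\xrightarrow{\,1\,}\cdots\xrightarrow{n-1}\ol n
 &&(\geh\ne A^{(1)}_n).
\end{align*}
\emph{At a fork, the label $0$ or $n$ is replaced by $\omega_0$ or $\omega_n$.}
Let $\Gamma$ be the set of arrows labeled by a color, and $J\subset I$ the set
of their colors. An arrow in $\Gamma$ is an \emph{end} arrow if it is
$1\to\ol1$ or $\ol n\to n$. The others, and their colors $i$, are \emph{inner},
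and for them we put $\kappa_i=1$. We agree that $\ol{\ol a}=a$, and that barred
letters are to be ignored for $A^{(1)}_n$.

To $b\in B_l$ we attach integers $\la_a$ ($a$ a letter) and $m_i\ge0$
($i\in J$). For $A^{(1)}_n$ put $\la_j=x_j$ and $m_i=0$. Otherwise, in the
notation of Appendix \ref{app}, put
\begin{gather*}
\la_j=-\la_{\ol j}=x_j-\ol x_j,\qquad
m_i=\min(x_i,\ol x_i)\quad(i\text{ inner}),\\
m_0=\kappa_0(l-|b|)/2,\qquad m_n=\kappa_n\min(x_n,\ol x_n)+x_0 ,
\end{gather*}
omitting $m_0$ or $m_n$ at a fork. The defining rules of $B_l$ then take the
following form, where $a\xrightarrow{i}a'$ is any arrow in $\Gamma$.
\begin{itemize}
\item[(C1)] $b$ is determined by $\la$ and $m$, and
$l=\sum_j|\la_j|+\sum_{i\in J}2m_i/\kappa_i$, where $j$ runs over the unbarred
letters.
\item[(C2)] For an inner arrow and an end arrow respectively,
\begin{align*}
\veps_i&=m_i+(\la_a)_++(-\la_{a'})_+,&
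\vphi_i&=m_i+(-\la_a)_++(\la_{a'})_+,\\
\veps_i&=m_i+\kappa_i(\la_a)_+,&
\vphi_i&=m_i+\kappa_i(-\la_a)_+ .
\end{align*}
\item[(C3)] $\et_i$ lowers $\la_a$ and raises $\la_{a'}$, by $1$ for an inner
arrow and by $2/\kappa_i$ for an end arrow. It fixes $\la_c$ for
$c\ne a,a',\ol a,\ol{a'}$ and fixes $m_j$ for $j\ne i$.
\end{itemize}
We extend the weight $\la$ additively to all crystals. By (C2),
$\veps_i-\vphi_i$ is a positive multiple of $\la_a-\la_{a'}$, and by (C2) and
(C3), $S_i$ acts on $\la$ by the permutation $r_i$ of the letters that exchanges
$a\leftrightarrow a'$ and $\ol a\leftrightarrow\ol{a'}$. For $i\notin J$, $S_i$
is conjugate to one of these operators by an automorphism, so it too acts by a
permutation $r_i$. The sequences in \cite{HKT} are given by Table \ref{tab} and
\[
i_{k+d}=\sigma^{-1}(i_k),\qquad a_k=r_{i_k}(a_{k-1})\qquad(k\in\Z),
\]
with $a_0=n+1$ for $A^{(1)}_n$ and $a_0=\ol n$ otherwise.

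For an arrow $\ga$ of color $i$ put $S_\ga=S_i$ and $E_\ga=\et_i^{\max}$.
For an arrow labeled by an automorphism $\omega$ put $S_\ga=E_\ga=\omega$.
Let $h$ be the number of letters. Given a letter $a$, let $\ga_1,\ga_2,\dots$
be the successive arrows of the cycle starting from $a$, and put
\[
W_a=S_{\ga_h}\cdots S_{\ga_2}S_{\ga_1}.
\]
For $a=j$ or $\ol j$, let $\mu^a=(\mu^a_1,\mu^a_2,\dots)$ be the list
$(\la_1,\la_2,\dots)$ of unbarred components with its $j$-th entry deleted.

\begin{proposition}\label{pr:W}
On any crystal, $W_a$ preserves $\la$, and
$W_{a_0}=\sigma S_{i_d}\cdots S_{i_1}$.
\end{proposition}

\begin{proof}
For $\ga:a\to a'$, the operator $S_\ga$ acts on $(\la_1,\la_2,\dots)$ by an
adjacent transposition, a sign change of the first or last entry, or a
rotation. In each case
\begin{equation}\label{eq:mu}
\la_{a'}(S_\ga b)=\la_a(b),\qquad \mu^{a'}(S_\ga b)=\mu^a(b).
\end{equation}
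This gives the first claim. The second holds by definition if there is no fork.
Otherwise $S_0S_1=S_1S_0$, so we may use the order printed in Table \ref{tab}.
Move $\omega_0$ to the right until $\omega_0S_0S_1$ becomes $S_1\omega_0S_1$.
For $D^{(1)}_n$ also move $\omega_n$ to the far right, which turns both factors
$S_n$ into $S_{n-1}$.
\end{proof}

On a single $B_l$ each $S_\ga$ also preserves $m$, by (C2) and (C3). Hence
$W_{a_0}=1$ and $\sigma=S_{i_1}\cdots S_{i_d}$ there, so our $\sigma$ is that
of \cite{HKT}.

Finally, the combinatorial $R$ matrix \cite{KMN} is the crystal isomorphism
$R:B_M\ot B\to B\ot B_M$. We use only that it preserves $\la$ and commutes with
all $\et_i$ and $\ft_i$.

\section{Combinatorial $R$ matrices}\label{sec:R}

Fix $M\ge1$ and $B=B_{l_1}\ot\cdots\ot B_{l_N}$, and put $L=l_1+\cdots+l_N$.
For a letter $a$ let
\[
D[a]=\{b\in B_M\ot B\mid \la_a(b)\ge L,\ \
\la_a(b)\ge\la_c(b)\text{ for all letters }c\}.
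\]

\begin{theorem}\label{th:main}
For every $k\in\Z$,
\[
R=(\sigma_B\ot\sigma)\,P\,S_{i_{k+d}}\cdots S_{i_{k+2}}S_{i_{k+1}}
\qquad\text{on }D[a_k].
\]
\end{theorem}

This contains \cite[Theorem 2]{HKT}. The domain $B_M[a]\ot B$ of that theorem
consists of the $u\ot x$ with $\la_a(u)\gg|\la_c(u)|$ for all $c\ne a,\ol a$.
Since all components of $\la(x)$ lie in $[-L,L]$, such an element belongs to
$D[a]$ as soon as $\la_a(u)\ge|\la_c(u)|+2L$ for these $c$.

It is enough to treat $k=0$. Indeed,
$F_k=P\sigma S_{i_{k+d}}\cdots S_{i_{k+1}}$ is the right side of the formula,
and $F_kS_{i_k}=S_{i_k}F_{k-1}$ by (\ref{eq:SP}) and
$\sigma S_{i_{k+d}}=S_{i_k}\sigma$. Moreover $S_{i_k}$ commutes with $R$ and
maps $D[a_{k-1}]$ onto $D[a_k]$. So the statements for $k-1$ and $k$ are
equivalent. By Proposition \ref{pr:W}, the case $k=0$ is the case $a=a_0$ of
\begin{equation}\label{eq:goal}
R=PW_a\qquad\text{on }D[a],
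\end{equation}
which we prove for every letter $a$. We begin by giving $B_l$ one coordinate for
each arrow in $\Gamma$.

\begin{definition}\label{def:rho}
Let $U[a]=\{b\in B_l\mid\la_a(b)\ge0\}$. For $b\in U[a]$, let
$\rho_a(b)\in\Z_{\ge0}^{\Gamma}$ have the entries
\[
m_i+(\mu^a_i)_+\ \text{ at }\ i+1\to i,\qquad
m_i+(-\mu^a_i)_+\ \text{ at }\ \ol i\to\ol{i+1},
\]
and the entry $m_i$ at an end arrow of color $i$.
\end{definition}

\begin{lemma}\label{lem:coord}
Let $\ga:a\to a'$ be an arrow of the cycle.
\begin{itemize}
\item[\rm(i)] $\rho_a$ is injective on $U[a]$.
\item[\rm(ii)] Suppose that $\ga$ has color $i$, and that $b\in U[a]$ and
$b'\in U[a']$ lie on the same $i$-string. Then the $\ga$-entry of $\rho_a(b)$
is $\vphi_i(b)$, the $\ga$-entry of $\rho_{a'}(b')$ is $\veps_i(b')$, and all
their other entries agree.
\item[\rm(iii)] If $\ga$ is labeled by an automorphism $\omega$, then
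$\omega U[a]=U[a']$ and $\rho_{a'}\omega=\rho_a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $A^{(1)}_n$ we have $\rho_a=\mu^a$ and $m=0$. In the other types the
two entries of an inner color $i$ have minimum $m_i$ and difference $\mu_i^a$.
So $\rho_a(b)$ determines $m$ and $\mu^a$. Then (C1) determines $\la_a\ge0$,
and hence $b$.

(ii) By (C3), the entries of color different from $i$ agree. For an end arrow,
(C2) gives $\vphi_i(b)=m_i(b)$ and $\veps_i(b')=m_i(b')$, as required.
Let $\ga$ be inner, and use primes for the data of $b'$.
Since $\la_a\ge0$ and $\la'_{a'}\ge0$, (C2) shows that the two $\ga$-entries are
\[
m_i+(\la_{a'})_+=\vphi_i(b),\qquad m'_i+(\la'_a)_+=\veps_i(b').
\]
The entries at the other arrow of color $i$, absent for $A^{(1)}_n$, are
\[
m_i+(-\la_{a'})_+=\veps_i(b)-\la_a,\qquad
m'_i+(-\la'_a)_+=\veps_i(b')-\la'_a .
\]
They agree, because $\et_i$ lowers both $\veps_i$ and $\la_a$ by $1$.

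(iii) This follows from (\ref{eq:mu}), as $\omega$ preserves $m$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $\ga_1,\ga_2,\dots$ be the successive arrows starting from any letter.
On any crystal $C$, the map $E_{\ga_j}\cdots E_{\ga_1}$ is constant for large
$j$.
\end{lemma}

\begin{proof}
Let first $C=B_l$. For an arrow $a\xrightarrow{i}a'$, (C2) shows that
$\veps_i=0$ implies $\la_{a'}\ge0$. So after the first colored step the element
always lies in $U[c]$, where $c$ is the current letter. By Lemma
\ref{lem:coord}, each further colored step sets its own entry to $0$ and keeps
the others, and automorphisms keep all entries. From step $2h$ on we therefore
have $\rho_c=0$. This determines the element, and it gives $\vphi_i=0$ before
every later step of color $i$.

Now let $C=B_l\ot C'$. By (\ref{eq:max}) the first factor evolves as if it were
alone. After $2h$ steps it is independent of the initial element, and by
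(\ref{eq:max}) and $\vphi_i=0$ the second factor from then on evolves as if it
were alone too. Induction on the number of factors completes the proof.
\end{proof}

If $u\ot x\in D[a]$, then $\la_a(u)\ge L-\la_a(x)\ge0$, so $u\in U[a]$.
By Lemma \ref{lem:coord}(i) we may identify $D[a]$ with a subset of
$X=\Z_{\ge0}^\Gamma\times B$ through $u\ot x\mapsto(\rho_a(u),x)$.

\begin{definition}\label{def:K}
For an arrow $\ga$ of color $i$, let $s$ denote the $\ga$-entry of
$(\rho,x)\in X$. The map $Z_\ga:X\to X$ replaces $s$ by $0$. The map
$K_\ga:X\to X$ replaces $(s,x)$ by
\[
\Bigl(\vphi_i(x)+(s-\veps_i(x))_+,\ \ \et_i^{\,(\veps_i(x)-s)_+}x\Bigr).
\]
Both keep the other entries of $\rho$. For an arrow labeled by an automorphism
$\omega$, put $Z_\ga=\mathrm{id}$ and $K_\ga(\rho,x)=(\rho,\omega x)$.
\end{definition}

\begin{lemma}\label{lem:three}
For each arrow $\ga:a\to a'$, the operators $S_\ga$, $E_\ga$ and $PE_\ga P$ map
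$D[a]$ into $D[a']$. Under the above identifications,
\[
S_\ga=K_\ga,\qquad E_\ga=Z_\ga K_\ga,\qquad PE_\ga P=K_\ga Z_\ga .
\]
\end{lemma}

\begin{proof}
$S_\ga$ permutes the components of $\la$ and carries the $a$ component to the
place $a'$, so it maps $D[a]$ into $D[a']$. For an automorphism the three
operators coincide, and Lemma \ref{lem:coord}(iii) finishes the proof.

Let $\ga$ have color $i$, and let $b=u\ot x\in D[a]$. Since
$\la_a(b)\ge\la_{a'}(b)$, we have $\nu=\veps_i(b)-\vphi_i(b)\ge0$ and
$S_\ga b=\et_i^{\,\nu}b$. On $b$ and on $Pb$, the operator $\et_i^{\max}$
applies $\et_i$ at least $\nu$ times. By (C3), each extra application raises
$\la_{a'}$ and raises no other component by more. So all three images lie in
$D[a']$.

By (C1) and (C2), on every $B_l$ we have $\veps_i\ge\kappa_i\la_a$ and
$\vphi_i+\kappa_i\la_a\le\kappa_il$. As $\vphi_i$ is subadditive,
\[
\vphi_i(x)\le\kappa_i\bigl(L-\la_a(x)\bigr)\le\kappa_i\la_a(u)\le\veps_i(u).
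\]
Put $s=\vphi_i(u)$ and $p=(\veps_i(x)-s)_+$. From $\nu\ge0$ and
$\nu=(\veps_i(u)-\vphi_i(x))+(\veps_i(x)-s)$ we get $\nu\ge p$. Thus
(\ref{eq:tensor}) and (\ref{eq:max}) give
\begin{align*}
S_\ga b&=\et_i^{\,\nu-p}u\ot\et_i^{\,p}x,\\
E_\ga b&=\et_i^{\max}u\ot\et_i^{\,p}x,\\
PE_\ga Pb&=\et_i^{\,\veps_i(u)-\vphi_i(x)}u\ot\et_i^{\max}x .
\end{align*}
The values of $\veps_i$ on the three left factors are
$\vphi_i(x)+(s-\veps_i(x))_+$, $0$ and $\vphi_i(x)$. By Lemma
\ref{lem:coord}(ii), these are the new $\ga$-entries, the old one is $s$, and
no other entry changes. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\ga_1,\ga_2,\dots$ be the successive arrows starting from $a$. Write
$\ga=\ga_1:a\to a'$ and $K'=K_{\ga_h}\cdots K_{\ga_2}$. By Lemma
\ref{lem:three}, $W_a=K'K_\ga$ on $D[a]$ and $W_{a'}=K_\ga K'$ on $D[a']$.
The map $K'$ neither reads nor changes the $\ga$-entry, so it commutes with
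$Z_\ga$. Hence
\begin{equation}\label{eq:key}
(K_\ga K')(Z_\ga K_\ga)=(K_\ga Z_\ga)(K'K_\ga).
\end{equation}
By Lemma \ref{lem:three} this says $W_{a'}E_\ga=(PE_\ga P)W_a$. Thus, for every
arrow $\ga:a\to a'$,
\begin{equation}\label{eq:comm}
(PW_{a'})\,E_\ga=E_\ga\,(PW_a)\qquad\text{on }D[a].
\end{equation}

Take $b_0\in D[a]$, and put $y_0=Rb_0$ and $z_0=PW_ab_0$. Let $b_j,y_j,z_j$ be
their images under $E_{\ga_j}\cdots E_{\ga_1}$. By (\ref{eq:comm}),
$z_j=PW_cb_j$, where $c$ is the letter reached after $j$ steps. Also
$y_j=R_jb_j$, where $R_j$ is the conjugate of $R$ by the automorphisms met so
far, and is again a crystal isomorphism. With Proposition \ref{pr:W} we obtain
\[
\la(y_j)=\la(b_j)=\la(z_j)\qquad\text{for all }j .
\]
By Lemma \ref{lem:contract}, $y_j=z_j$ for large $j$. Each $E_\ga$ is injective
on the elements of a given weight, because the elements of an $i$-string have
distinct weights. So $y_j=z_j$ implies $y_{j-1}=z_{j-1}$, and we conclude that
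$y_0=z_0$. This proves (\ref{eq:goal}) and the theorem.
\end{proof}

\begin{example}
For $C^{(1)}_2$ the cycle is
$\ol2\xrightarrow{2}2\xrightarrow{1}1\xrightarrow{0}\ol1\xrightarrow{1}\ol2$.
We list the entries of $\rho$ in this order and write elements as
$(x_1,x_2,\ol x_2,\ol x_1)$. The first line below is an element
$u\ot x\in B_9\ot B_3$ of weight $(\la_1,\la_2)=(-1,-3)$, so it lies in
$D[\ol2]$.
\[
\begin{array}{c|c|c|c}
\text{operator}&\text{element}&\text{letter}&\rho\\ \hline
&(1,1,5,2)\ot(0,1,0,0)&\rule{0pt}{2.5ex}\ol2&(1,1,0,2)\\
S_2&(1,4,2,2)\ot(0,1,0,0)&2&(\mathbf2,1,0,2)\\
S_1&(3,2,4,0)\ot(0,1,0,0)&1&(2,\mathbf0,0,2)\\
S_0&(0,2,4,1)\ot(0,1,0,2)&\ol1&(2,0,\mathbf1,2)\\
S_1&(0,2,5,0)\ot(1,0,0,2)&\ol2&(2,0,1,\mathbf0)
\end{array}
\]
Each step changes one entry, and $R(u\ot x)=(1,0,0,2)\ot(0,2,5,0)$.
\end{example}

\begin{example}
The bound $L$ in the definition of $D[a]$ cannot in general be lowered.
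Consider the two $A^{(1)}_3$ elements of \cite[Example 13]{HKT}, for which
$L=3$. The element $(3,2,1,0)\ot(0,0,1,2)$ has weight $(3,2,2,2)$ and is covered
by Theorem \ref{th:main}. The element $b=(2,2,1,0)\ot(0,0,1,2)$ has weight
$(2,2,2,2)$ and is fixed by every $S_i$. The formula fails for it, since
$\veps_2(b)=1$ whereas $P\sigma b=(0,1,2,0)\ot(2,1,0,2)$ has $\veps_2=2$.
\end{example}

\section{Cellular Automata}\label{sec:CA}

Let $\delta_l[a]\in B_l$ be the unique element with $\la_a=l$. In the automaton
with vacuum $a$, it represents an empty box or an empty carrier. Take a finite
window $x\in B$ of a state, with only empty boxes to its left. One time step
with carrier capacity $M$ replaces $x$ by the left component of
$R(\delta_M[a]\ot x)$.

\begin{corollary}
Let $\ga_1,\dots,\ga_h$ be the successive arrows starting from $a$, and let
$M\ge2L$. For every $x\in B$ there is $v\in B_M$ such that
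\[
R(\delta_M[a]\ot x)=(E_{\ga_h}\cdots E_{\ga_1}x)\ot v .
\]
\end{corollary}

\begin{proof}
We have $\delta_M[a]\ot x\in D[a]$ and $\rho_a(\delta_M[a])=0$. In
$W_a=K_{\ga_h}\cdots K_{\ga_1}$, each colored factor finds its own entry still
equal to $0$. So every $K_{\ga_j}$ acts on the $B$ component as $E_{\ga_j}$.
Now apply (\ref{eq:goal}).
\end{proof}

Thus on each such window the evolution is independent of $M\ge2L$, and the
limiting evolution is $T=E_{\ga_h}\cdots E_{\ga_1}$. This is the factorization
of $T$ in \cite[Corollary 14]{HKT}, where each $S_i$ acts as $\et_i^{\max}$,
written with the automorphisms inside the product. For $A^{(1)}_1$ and $a=1$ it
reads $T=\et_1^{\max}\sigma$, the jumping rule of Section \ref{sec:intro}.

\appendix

\section{Parameterization of $B_l$}\label{app}

We recall the crystals from \cite{KKM}, and from \cite{HKKOT} for $C^{(1)}_n$
with $l$ odd; see also \cite{KMOTU}. For $C^{(1)}_n$, our $B_{2l}$ is the level
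$l$ crystal of \cite{KKM}. In each rule $\et_ib=0$ if the result is not in
$B_l$, and $\ft_i$ is the partial inverse of $\et_i$.

For $A^{(1)}_n$, $B_l$ consists of the $(x_1,\dots,x_{n+1})\in\Z_{\ge0}^{n+1}$
with sum $l$. With indices modulo $n+1$, $\et_i$ moves one unit from $x_{i+1}$
to $x_i$, and $\veps_i=x_{i+1}$, $\vphi_i=x_i$. Here (C1)--(C3) are immediate.

For the other types, $b=(x_1,\dots,x_n,x_0,\ol x_n,\dots,\ol x_1)$ has
nonnegative integer entries, with sum $|b|$. We require $x_0\in\{0,1\}$ if
$\kappa_n=2$; in all other cases $x_0=0$ and is not written. If the end $n$ is
a fork we require $x_n\ol x_n=0$. If the end $0$ is a fork we require $|b|=l$,
and otherwise $\kappa_0(l-|b|)/2\in\Z_{\ge0}$. The operators are as follows.
\begin{itemize}
\item For $1\le i\le n-1$, $\et_i$ moves one unit from $x_{i+1}$ to $x_i$ if
$x_{i+1}>\ol x_{i+1}$, and from $\ol x_i$ to $\ol x_{i+1}$ otherwise. One has
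\[
\veps_i=\ol x_i+(x_{i+1}-\ol x_{i+1})_+,\qquad
\vphi_i=x_i+(\ol x_{i+1}-x_{i+1})_+ .
\]
\item If $\kappa_n=1$, $\et_n$ moves one unit from $\ol x_n$ to $x_n$.
If $\kappa_n=2$, it moves one unit from $\ol x_n$ to $x_0$ when $x_0=0$, and
from $x_0$ to $x_n$ when $x_0=1$. In both cases
\[
\veps_n=\kappa_n\ol x_n+x_0,\qquad \vphi_n=\kappa_nx_n+x_0 .
\]
\item If the end $0$ is not a fork, $\et_0$ changes only $x_1$ and $\ol x_1$.
It keeps $\min(x_1,\ol x_1)$ and lowers $x_1-\ol x_1$ by $2/\kappa_0$. One has
\[
\veps_0=\kappa_0\Bigl(\tfrac{l-|b|}2+(x_1-\ol x_1)_+\Bigr),\qquad
\vphi_0=\kappa_0\Bigl(\tfrac{l-|b|}2+(\ol x_1-x_1)_+\Bigr).
\]
\item At a fork, $\et_0=\omega_0\et_1\omega_0$ or
$\et_n=\omega_n\et_{n-1}\omega_n$.
\end{itemize}
Substituting $x_j=\min(x_j,\ol x_j)+(\la_j)_+$ and
$\ol x_j=\min(x_j,\ol x_j)+(-\la_j)_+$ gives (C1) and (C2). For (C3), observe
that an inner $\et_i$ keeps $\min(x_{i+1},\ol x_{i+1})$, and that every $\et_i$
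with $i\ne0$ keeps $|b|$.

\end{document}
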